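# Efficient estimation from ranks in models driven by fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ solve $dX=\sigma(X)\,db_H+\mu(X)\,dt$, where $b_H$ is a fractional Brownian motion with $0<H<1$ and the drift satisfies a Girsanov condition. We observe $X$ at the times $i/n$ of $[0,1]$ and estimate $F=\int dx/\sigma$ from the ranks of the observations alone. With no regularity assumption on $\sigma$, the estimator satisfies a functional central limit theorem at rate $\sqrt n$ wherever the local time is positive, and its limiting variance equals the information bound. Smoothing it gives the minimax rate for $\sigma$ for every Hölder index $\beta>0$. The ranks also give an estimator of $H$ whose asymptotic variance is the optimal one for constant $\sigma$.

**Résumé.** Nous estimons le coefficient d'une diffusion fractionnaire et son paramètre de Hurst à partir des seuls rangs des observations. Les estimateurs de $\int dx/\sigma$ et de $H$ sont asymptotiquement efficaces pour tout $0<H<1$, sans hypothèse de régularité sur $\sigma$.

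## 1. Introduction

Let $b_H$ be a standard fractional Brownian motion (fBm), $0<H<1$, and suppose that

$$X(t)=x_0+\int_0^t\sigma(X(u))\,db_H(u)+\int_0^t\mu(X(u))\,du,\qquad \sigma>0, \tag{1}$$

is observed at the times $i/n$, $0\le i\le n$. We ask how accurately the function $\sigma(\cdot)$ and the parameter $H$ can be recovered.

For $H>1/2$ and smooth $\sigma$, Berzin and León [3] proved central limit theorems for estimators of $\int_0^1h(X)\sigma^k(X)\,du$. They also estimated $H$ jointly with $\sigma$ when $\sigma$ is constant or linear. Related limit theorems for variations are in [10, 21]; see also [1]. For constant $\sigma$, the efficiency bounds were found in [7, 9]. For $H=1/2$ and smooth $\sigma$, pointwise estimators, minimax rates and parametric bounds are in [11, 15, 13].

These estimators are built on increments. They treat $\sigma$ as nearly constant over one step, whose length is about $n^{-H}$, and so they need regularity. We use a different statistic. Put $F(x)=\int_{x_0}^xdz/\sigma(z)$. Then $Z=F(X)$ is an fBm with drift, and the observations have the same ranks as the $Z(i/n)$. Define

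$$\widehat F\big(X(i/n)\big)=\mathbb E\big[\,b_H(i/n)\ \big|\ (b_H(j/n))_{0\le j\le n}\text{ has the observed ranks}\,\big]. \tag{2}$$

This estimator has no tuning parameter.

In Section 3.1 we prove that, on any interval where the local time $L$ of $Z$ is positive,

$$\sqrt n\,\big[(\widehat F-F)(x)-(\widehat F-F)(a)\big]\Longrightarrow \widehat W\Big(\int_{F(a)}^{F(x)}\frac{dy}{2L(y)}\Big),$$

where $\widehat W$ is an independent Brownian motion. The variance is the information bound. The result holds for every $H$ and for merely measurable $\sigma$. Thus $\widehat F$ plays the role that the empirical distribution function plays for an independent sample.

In Section 3.2 we deduce the minimax rate $n^{-\beta/(2\beta+1)}$ for $\beta$-Hölder $\sigma$, for all $\beta>0$. This includes the range $\beta<(1-H)/(2H)$, in which the optimal window is shorter than one increment of the process. In Section 3.3 we show that the ranks lose no information about $H$: an arbitrary unknown function $\sigma(\cdot)$ costs no more than an unknown constant. Section 3.4 gives a distribution-free test. To our knowledge, the results without regularity on $\sigma$ are new even for $H=1/2$.

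Conditioning on ranks is classical in transformation and Gaussian copula models with independent observations [24, 4, 18, 14]. Ordinal patterns of fixed length have been used to estimate $H$ [2, 26]. Here there is a single nonstationary trajectory, so no law of large numbers turns ranks into Gaussian quantiles. Instead we use the fact that, given the ranks, the spacings have a Gaussian law restricted to an orthant. Integration by parts controls certain quadratic forms in the spacings. The recent bounds on the Kannan–Lovász–Simonovits constant [8, 19] allow us to linearize these forms.

## 2. Hypothesis and notation

We normalize $\mathbb E\,b_H(t)^2=t^{2H}$ and make one assumption.

**(H)** $X=F^{-1}(Z)$, where $F$ is an increasing homeomorphism from an open interval onto $\mathbb R$ with $F(x_0)=0$, and the law of $Z$ on $C[0,1]$ is absolutely continuous with respect to that of $b_H$.

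For smooth $\sigma$, equation (1) is understood in the Young, Stratonovich or Doss–Sussmann sense. It is then equivalent to $Z=b_H+\int_0^\cdot\tilde\mu(Z)\,du$, where $\tilde\mu=(\mu/\sigma)\circ F^{-1}$. For irregular $\sigma$ we take this as the meaning of (1). Absolute continuity holds if $H\le1/2$ and $\tilde\mu$ is bounded, or if $H>1/2$ and $\tilde\mu$ is Hölder of order greater than $1-1/(2H)$ [23]. For nonexplosive solutions, local conditions suffice, which covers the four particular models of [3].

Let $L$ be the continuous occupation density of $Z$ on $[0,1]$. Stable convergence refers to the $\sigma$-field of $Z$. It is preserved by an absolutely continuous change of measure, as is convergence in probability. **In all proofs we therefore take $Z=b_H$.**

Put $Y_i=Z(i/n)$. Let $R_i\in\{0,\dots,n\}$ be the ranks, $\mathcal R$ their $\sigma$-field, and $Y_{(k)}$, $X_{(k)}$ the order statistics. The $k$th *gap* is $[Y_{(k-1)},Y_{(k)})$, and its length is $s_k$. If $\Gamma$ is the covariance matrix of the increments $\Delta Y$, set

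$$\langle U,V\rangle=(\Delta U)^T\Gamma^{-1}\Delta V,\qquad \|V\|^2=\langle V,V\rangle,\qquad U,V\in\mathbb R^{n+1}.$$

For $z\in\mathbb R^n$, let $(Jz)_i=\sum_{k\le R_i}z_k$, and define the matrix $A$ by $|z|_A^2=z^TAz=\|Jz\|^2$. Then $A$ is positive definite and $\mathcal R$-measurable. Also $Js=Y+\text{const}$, and $Je_k=\mathbf 1_{\{Y>y\}}$ for $y$ in the $k$th gap. Given $\mathcal R$, the vector $s$ has density proportional to

$$\exp(-s^TAs/2)\quad\text{on }(0,\infty)^n. \tag{3}$$

We write $\mathbb E_{\mathcal R}$ and $\mathbb V_{\mathcal R}$ for conditional mean and variance, and

$$m=\mathbb E_{\mathcal R}s,\qquad \delta=s-m,\qquad \Sigma=\mathbb E_{\mathcal R}\,\delta\delta^T,\qquad \lambda=Am.$$

We extend (2) to the right-continuous step function $\widehat F$ that jumps by $m_k$ at $X_{(k)}$.

The letter $\mathbf C$ denotes a generic constant. "W.h.p." means with probability $1-O(n^{-D})$ for every $D$. A bound containing $n^{o(1)}$ holds w.h.p. with $n^\eta$ in its place, for every $\eta>0$. The variables that we integrate have polynomially bounded moments. Exceptional events therefore contribute $O(n^{-D})$ to expectations and, w.h.p., to conditional expectations.

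We use two known results.

**Theorem 2.1.** *Let $\xi\in\mathbb R^n$, $n\ge2$, have a log-concave density with covariance $\Sigma$, and put $\delta=\xi-\mathbb E\xi$.*

1. *[5] For affine $f$ and $p\ge1$, $\|f(\xi)\|_{L^p}\le\mathbf Cp\|f(\xi)\|_{L^1}$.*
2. *[6] If the density is (3), then $\Sigma\le A^{-1}$. This also holds for its exponential tilts, so $z^TA\delta$ is sub-Gaussian with variance parameter $|z|_A^2$.*
3. *[19] For smooth $f$, $\mathbb Vf(\xi)\le\mathbf C\log n\;\mathbb E[\nabla f^T\Sigma\nabla f]$. In particular, for any matrix $M$,*
$$\mathbb V(\delta^TM\delta)\le\mathbf C\log n\,\|\Sigma^{1/2}M\Sigma^{1/2}\|_{HS}^2. \tag{4}$$

Let $f_H$ be the spectral density of unit fractional Gaussian noise with respect to $d\omega/2\pi$ on $[-\pi,\pi]$. Let $\bar\phi$ be the mean of $\partial_H\log f_H$, and put

$$\phi=\partial_H\log f_H-\bar\phi,\qquad \mathcal I(H)=\frac1{4\pi}\int_{-\pi}^\pi\phi^2 .$$

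**Theorem 2.2** ([9, 7]). *The model of $n$ values of fractional Gaussian noise with unknown index and scale is locally asymptotically normal at rate $\sqrt n$, with efficient information $\mathcal I(H)$ for $H$. For index $H+t/\sqrt n$ and scale $1-t\bar\phi/(2\sqrt n)$, the log-likelihood ratio is $tT_n-t^2\mathcal I(H)/2+o_P(1)$, where the score $T_n$ converges in law to $\mathcal N(0,\mathcal I(H))$.*

## 3. Results

### 3.1. Functional estimation of $\sigma(\cdot)$

Here $H$ is known. Fix $[a,b]$ in the state space, and put

$$E=\{L>0\text{ on }F([a,b])\},\qquad v(x)=\int_{F(a)}^{F(x)}\frac{dy}{2L(y)},\qquad \hat v=\frac n2\sum_{k:\,a<X_{(k)}\le b}m_k^2 .$$

**Theorem 3.1.** *Let $0<H<1$ and assume* (H). *In restriction to $E$,*

$$\sqrt n\,\big[(\widehat F-F)(x)-(\widehat F-F)(a)\big]\Longrightarrow\widehat W(v(x))$$

*stably, for the uniform topology on $[a,b]$. Here $\widehat W$ is a standard Brownian motion independent of $X$. Moreover $\hat v\to v(b)$ in probability on $E$.*

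**Theorem 3.2.** *Let $Z=b_H$. For $g\in C^1$ with bounded derivative and $g(0)=0$, let $P_{n,g}$ be the law of the observations when $F$ is replaced by $F+n^{-1/2}g\circ F$. Then*

$$\log\frac{dP_{n,g}}{dP_{n,0}}=S_n(g)-\tfrac12\mathcal J(g)+o_P(1),\qquad \mathcal J(g)=2\int g'(y)^2L(y)\,dy,$$

*where $S_n(g)$ is linear in $g$ and converges stably to $\mathcal N(0,\mathcal J(g))$. On $E$,*

$$v(x)=\sup_g\frac{[g(F(x))-g(F(a))]^2}{\mathcal J(g)}. \tag{5}$$

**Remark.** The finite-dimensional submodels in Theorem 3.2 are locally asymptotically mixed normal. The right side of (5) is the supremum of their information bounds [16] for $F(x)-F(a)$. In this sense $\widehat F$ is efficient, and assuming $\sigma$ smooth would not lower the bound.

The proofs rest on the following finite-dimensional lemma. For $w\in\mathbb R^n$, write $W=\operatorname{diag}(w)$ and $N_w=s^TWAs-\sum_kw_k$.

**Lemma 3.1.** *Let $s$ have density (3), with $A$ fixed. Suppose that $G\subset\{1,\dots,n\}$, $\varepsilon>0$ and $K\ge1$ satisfy*

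$$A_{kk}^{1/2}\le\varepsilon\lambda_k\quad(k\in G),\qquad \mathbb E|Ws|_A^2\le K|w|^2\quad(\operatorname{supp}w\subset G).$$

*If $\varepsilon^2\log n$ is below an absolute constant, then $\lambda_km_k=1+O(\varepsilon)$ on $G$. Furthermore, for $w$ supported in $G$,*

$$\mathbb V\Big(\sum_kw_k\lambda_k\delta_k\Big)\le\mathbf CK|w|^2, \tag{6}$$

$$\mathbb E\big[N_w-\delta^T(WA+AW)m\big]^2\le\mathbf CK\varepsilon^2\log n\,|w|^2. \tag{7}$$

**Proof.** Integration by parts shows that $\lambda_k$ is the density of $s_k$ at $0$, so $\lambda_k\ge0$ for every $k$. Since $s_k$ vanishes on the $k$th face, it also gives

$$\mathbb E[s_k(As)_kf]=\mathbb E[f+s_k\partial_kf]$$

for polynomials $f$. Hence $\mathbb E[N_wf]=\mathbb E[Ws\cdot\nabla f]$. Taking $f=1$ and $f=N_w$, we obtain

$$\mathbb EN_w=0,\qquad \mathbb EN_w^2=|w|^2+\mathbb E|Ws|_A^2. \tag{8}$$

By Theorem 2.1, $\mathbb Vs_k\le\mathbf Cm_k^2$ and $\mathbb V(As)_k\le A_{kk}$. Therefore, on $G$,

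$$|1-\lambda_km_k|=|\operatorname{Cov}(s_k,(As)_k)|\le\mathbf C\varepsilon\lambda_km_k,$$

which proves the first assertion.

Let $\rho$ be the smallest number such that the left side of (6) is at most $\rho^2|w|^2$ for all $w$ supported in $G$. It is finite. Expanding $s=m+\delta$ gives

$$N_w=\sum_kw_k\lambda_k\delta_k+\delta^TAWm+\big(\delta^TWA\delta-\mathbb E\,\delta^TWA\delta\big). \tag{9}$$

The middle term has variance at most $|Wm|_A^2\le K|w|^2$, by Theorem 2.1(2) and Jensen's inequality.

For every vector $\ell$ supported in $G$, the definition of $\rho$ gives $|\Sigma^{1/2}\ell|^2\le\rho^2\sum_k\ell_k^2/\lambda_k^2$. Applying this to each value of $WA\delta$, we get

$$\|\Sigma^{1/2}WA\Sigma^{1/2}\|_{HS}^2=\mathbb E|\Sigma^{1/2}WA\delta|^2\le\rho^2\sum_k\frac{w_k^2A_{kk}}{\lambda_k^2}\le\rho^2\varepsilon^2|w|^2 .$$

By (4), the last term of (9) has variance at most $\mathbf C\rho^2\varepsilon^2\log n\,|w|^2$. Thus (8) and (9) imply

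$$\rho\le\sqrt{1+K}+\sqrt K+\mathbf C\rho\,\varepsilon\sqrt{\log n}.$$

The last term can be absorbed into the left side. This proves (6), and then (7). $\square$

We need three more lemmas, whose proofs are in the Appendix. For a function $\chi$ on $[0,1]$, write $(\chi V)_i=\chi(i/n)V_i$.

**Lemma 3.2.**

1. *For $V\in\mathbb R^{n+1}$ we have $\max_{i,j}|V_i-V_j|\le\|V\|$ and*
$$\mathbf C^{-1}n^{2H}\sum_i(\Delta^2V_i)^2\le\|V\|^2\le\mathbf Cn^{2H}\sum_{d=1}^nd^{-2-2H}\sum_i(V_{i+d}-V_i)^2 .$$
2. *For smooth $\chi$, $\|\chi V\|\le\mathbf C_\chi(\|V\|+|V|_\infty)$. If $\|U^n\|+|U^n|_\infty$ and $\|V^n\|$ are bounded and $|V^n|_\infty\to0$, then $\langle\chi U^n,V^n\rangle-\langle U^n,\chi V^n\rangle\to0$.*

Define the nonnegative quantities

$$\Theta_d(y)=\sum_i(Y_{i+d}-Y_i)\big(\mathbf 1_{\{Y_{i+d}>y\}}-\mathbf 1_{\{Y_i>y\}}\big),\qquad \Theta=n^{2H}\sum_dd^{-2-2H}\Theta_d .$$

**Lemma 3.3.** *There is $0<\gamma<(1-H)/2$ such that w.h.p., for all $y$:*

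1. *$|(2nh)^{-1}\#\{i:|Y_i-y|\le h\}-L(y)|\le n^{-\gamma}$ for $n^{-(1+H)/2}\le h\le n^{-H/2}$, and $|L(y')-L(y)|\le n^{-\gamma}$ for $|y'-y|\le n^{-H/2}$.*
2. *$|n^{-1}(n/d)^{2H}\Theta_d(y)-L(y)|\le n^{-\gamma}$ for $d\le n^{2\gamma}$, and $\Theta(y)\le\mathbf Cn(L(y)+n^{-\gamma})$.*
3. *$\|\mathbf 1_{\{Y>y\}}\|^2\le n^{1+H+o(1)}$ and $|n^{-1}\langle\mathbf 1_{\{Y>y\}},Y\rangle-L(y)|\le n^{-\gamma}$.*

*These estimates are locally uniform in $H$.*

For a vector field $V=V(Y)$ with $V_0=0$, let $D(V)=\langle V,Y\rangle-\sum_{i\ge1}\partial V_i/\partial Y_i$ be its Gaussian divergence. Put $\Phi(y)=\int_{-\infty}^yL$.

**Lemma 3.4.** *Consider finitely many pairs $(V,\theta)$ of the following two kinds:*

- *$V=g(Y)$ and $\theta_t=g'(b_H(t))$, with $g$ as in Theorem 3.2;*
- *$V=Y\wedge Y_{(j)}-0\wedge Y_{(j)}$ and $\theta_t=\mathbf 1_{\{\Phi(b_H(t))\le u\}}$, with $j=\lfloor un\rfloor$.*

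*Then $\|V\|^2/n\to\int_0^1\theta_t^2\,dt$ in probability. Jointly and stably, $n^{-1/2}D(V)\Rightarrow\sqrt2\int_0^1\theta_t\,dW^0_t$, where $W^0$ is a Brownian motion independent of $b_H$.*

From now on, $G=\{k:\lambda_k\ge n^{1-\gamma/2}\}$.

**Proposition 3.1.** *W.h.p.,*

$$|\lambda_k/n-L(y)|\le2n^{-\gamma}\quad\text{for all }k\text{ and all }y\text{ in the }k\text{th gap}, \tag{10}$$

*and the conditional law of $s$ satisfies the hypotheses of Lemma 3.1 with $\varepsilon=n^{-\gamma/2}$ and $K=\mathbf C$.*

**Proof.** For $y$ in the $k$th gap, $(As)_k=\langle\mathbf 1_{\{Y>y\}},Y\rangle$ and $A_{kk}=\|\mathbf 1_{\{Y>y\}}\|^2$. Theorem 2.1(2) gives $|(As)_k-\lambda_k|\le n^{o(1)}A_{kk}^{1/2}$. So Lemma 3.3(3) yields (10) and the first hypothesis.

The function $\Theta$ takes a constant value $\Theta^{(k)}$ on the $k$th gap. By Cauchy–Schwarz, the squared increment of $JWs$ between $i$ and $i+d$ is at most $|Y_{i+d}-Y_i|\sum w_k^2s_k$, the sum being over the gaps crossed. Lemma 3.2(1) therefore gives

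$$|Ws|_A^2\le\mathbf C\sum_kw_k^2s_k\Theta^{(k)}. \tag{11}$$

On $G$ we have $\Theta^{(k)}\le\mathbf C\lambda_k$ w.h.p. Also $\lambda_km_k\le2$, since the first assertion of Lemma 3.1 uses only its first hypothesis. Taking conditional expectations in (11) completes the proof. $\square$

**Proof of Theorem 3.1.**

*Step 1: the scale of ranks.* The function $L$ is constant on the fibres of $\Phi$. Hence $L=\Lambda\circ\Phi$ for a continuous function $\Lambda$ on $[0,1]$ that vanishes at both ends. Since $\max_k|\Phi(Y_{(k)})-k/n|\to0$, (10) gives

$$\max_k|\lambda_k/n-\Lambda(k/n)|\to0\quad\text{in probability}. \tag{12}$$

Let $N(u)=N_w$ for $w_k=\mathbf 1_{\{k\le un\}}$. Then $N(u)=D(V)+O(1)$, with $V$ of the second kind in Lemma 3.4. The set $\{t:\Phi(b_H(t))\le u\}$ has measure $u$. Thus, stably and in finite-dimensional distributions,

$$n^{-1/2}N(u)\Longrightarrow\sqrt2\,\widetilde W(u), \tag{13}$$

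where $\widetilde W$ is a standard Brownian motion independent of $b_H$.

*Step 2: the two linear terms of (9) agree.* Fix $u$ and put $j=\lfloor un\rfloor$. Let $P$ be the coordinate projection on $\{k>j\}$, and let $P'=I-P$. We claim that

$$\delta^T(AP-PA)m=o_P(\sqrt n)\quad\text{on }\{\Lambda(u)>0\}. \tag{14}$$

Choose $\kappa>0$ small and discard an event of small probability. We may then assume that $\sum_km_k\le1/\kappa$, and that $\kappa\le\lambda_k/n\le1/\kappa$ on $S=\{k:|k-j|\le\kappa n\}$.

For fixed $0<\eta\le\kappa$, the distance between $\{i/n:R_i\le j\}$ and $\{i/n:R_i>j+\eta n\}$ is bounded below in probability, because $\Phi\circ b_H$ is continuous. So we may also assume that some smooth $\chi_\eta$, taken from a fixed finite family, equals $1$ on the first set and $0$ on the second. We assume the same on the other side of $j$. All these conditions are $\mathcal R$-measurable.

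Put $|z|_*^2=|z|_A^2+n^2\sum_{k\in S}z_k^2$, and let $P_S$ be the projection on $S$. We have $\Sigma\le A^{-1}$, and $P_S\Sigma P_S\le\mathbf Cn^{-2}I$ by (6). Hence $\Sigma\le\mathbf C(A+n^2P_S)^{-1}$, that is,

$$\mathbb V_{\mathcal R}(r\cdot\delta)\le\mathbf C\sup_{|z|_*\le1}(r\cdot z)^2$$

for $\mathcal R$-measurable $r$. For $r=(AP-PA)m$,

$$r\cdot z=(P'z)^TAPm-(Pz)^TAP'm .$$

We bound the first term; the second is symmetric.

Let $M_\eta$ be the projection on $\{j<k\le j+\eta n\}$. Proposition 3.1 gives $|Wm|_A\le\mathbf C|w|$, and $m_k\asymp1/n$ on $S$. Consequently

$$|M_\eta z|_A\le\mathbf C|z|_*,\qquad |M_\eta m|_A\le\mathbf C\sqrt{\eta n}.$$

Write $J_jz=Jz-\sum_{k\le j}z_k$. Then $J_jP'z=\chi_\kappa J_j(z-M_\kappa z)$, so Lemma 3.2 yields $|P'z|_A\le\mathbf C|z|_*$. These constants do not depend on $\eta$. Therefore

$$|(P'z)^TAM_\eta m|\le\mathbf C\sqrt{\eta n}\,|z|_* .$$

It remains to bound $\langle U,V\rangle$, where $U=J_jP'z$ and $V=J_j(P-M_\eta)m$. Since $|m|_A^2\le\mathbb E_{\mathcal R}|s|_A^2=n$, we have $\|V\|\le\mathbf C|m|_*\le\mathbf C\sqrt n$. Also $|V|_\infty\le1/\kappa$. Finally, $\chi_\eta U=U$ and $\chi_\eta V=0$. Lemma 3.2(2), applied to $U$ and $V/\sqrt n$, gives $\langle U,V\rangle=o(\sqrt n)$ uniformly over $|z|_*\le1$. Letting $\eta\to0$ proves (14).

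Now apply (14) at two points $u_1<u_2$ and use (7). On the event that $\Lambda>0$ on $[u_1,u_2]$,

$$2\sum_{u_1n<k\le u_2n}\lambda_k\delta_k=N(u_2)-N(u_1)+o_P(\sqrt n). \tag{15}$$

*Step 3: conclusion.* Let $\varphi$ be bounded and continuous, vanish near $0$, and satisfy $\varphi(l)=1/l$ for $l\ge\kappa$. Put

$$\Xi_n(u)=n^{-1/2}\sum_{k\le un}\varphi(\lambda_k/n)\lambda_k\delta_k .$$

By (6) and Theorem 2.1(1), w.h.p. $\mathbb E_{\mathcal R}|\Xi_n(u)-\Xi_n(u')|^4\le\mathbf C|u-u'|^2$ at grid points. So $\Xi_n$ is tight, with continuous limit points.

Freeze $\varphi(\lambda_k/n)$ on the cells of a fixed partition of $[0,1]$. By (6) and (12), the error tends to zero in probability when $n\to\infty$ and then the mesh tends to zero. Thus (13) and (15) give, stably,

$$\Xi_n\Longrightarrow2^{-1/2}\int_0^\cdot\varphi(\Lambda)\,d\widetilde W.$$

Let $k(x)$ be the largest $k$ with $X_{(k)}\le x$. Then $k(x)/n\to\Phi(F(x))$ uniformly. By Theorem 2.1(1), $s_k\le n^{o(1)}m_k$. On the event that $L>2\kappa$ on $F([a,b])$, the process in the theorem therefore equals

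$$-\Xi_n(k(x)/n)+\Xi_n(k(a)/n)+o_P(1),$$

uniformly in $x$. Given $b_H$, its limit is centered Gaussian with independent increments and variance

$$\frac12\int_{\Phi(F(a))}^{\Phi(F(x))}\frac{du}{\Lambda(u)^2}=v(x).$$

Let $\kappa\to0$. The convergence of $\hat v$ follows from (12) and $\lambda_km_k\to1$. $\square$

**Proof of Theorem 3.2.** Under $P_{n,g}$, the vector $Y+n^{-1/2}g(Y)$ is a sample of fBm. By a change of variables, the log-likelihood ratio is

$$-\frac{\langle g(Y),Y\rangle}{\sqrt n}-\frac{\|g(Y)\|^2}{2n}+\sum_{i\ge1}\log\Big(1+\frac{g'(Y_i)}{\sqrt n}\Big). \tag{16}$$

Expand the logarithm and apply Lemma 3.4, with $S_n(g)=-n^{-1/2}D(g(Y))$. Equality (5) follows from Cauchy–Schwarz and from approximating $g'=\mathbf 1_{[F(a),F(x)]}/L$ by continuous functions. $\square$

### 3.2. Optimal rates for $\sigma(\cdot)$

Fix $\beta>0$ and $M>1$, and let $\mathcal S=\{\sigma:\|\sigma\|_{C^\beta(\mathbb R)}\le M,\ \sigma\ge1/M\}$. Let $I$ be a compact interval containing $[a,b]$ in its interior. As in [15], the risk is measured where the path has spent enough time, on the event $E_\nu=\{L\ge\nu\text{ on }F(I)\}$.

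Take a smooth kernel $\mathcal K$ supported in $[-1,1]$, with integral one and vanishing moments of orders $1,\dots,\lfloor\beta\rfloor$. Put $h=n^{-1/(2\beta+1)}$. Define $1/\hat\sigma(x)$ as the projection on $[1/M,M]$ of

$$\frac1h\sum_k\mathcal K\Big(\frac{x-X_{(k)}}h\Big)m_k .$$

**Theorem 3.3.** *Let $0<H<1$, $\beta>0$, $\nu>0$ and $\mu=0$. Then*

$$\sup_{\sigma\in\mathcal S}\mathbb E\Big[\mathbf 1_{E_\nu}\int_a^b(\hat\sigma-\sigma)^2\Big]\le\mathbf Cn^{-2\beta/(2\beta+1)} .$$

*If $\mathbb P(E_{3\nu})>0$ for $\sigma\equiv1$, then for large $n$ the same risk of any estimator is at least $\mathbf C^{-1}n^{-2\beta/(2\beta+1)}$.*

**Remark.** The last condition holds, for example, if $I$ is a small neighborhood of $x_0$ and $\nu$ is small. For a drift satisfying (H), the upper bound holds in probability.

**Proof.** *Upper bound.* Replacing $d\widehat F$ by $dF$ in the kernel sum gives $1/\sigma+O(h^\beta)$. By integration by parts, the remaining error is at most $\mathbf C/h$ times the oscillation of $\widehat F-F$ on $[x-h,x+h]$.

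On $E_\nu$, w.h.p. all gaps meeting $F(I)$ belong to $G_\nu=\{k:\lambda_k\ge\nu n/2\}$ and have length at most $n^{-1+o(1)}$. Put $\lambda^*=\max_k\lambda_k$ and $p=\lceil10Mh\lambda^*\rceil$, which exceeds a positive power of $n$. Cut $\{1,\dots,n\}$ into runs of $p$ indices. Let $\omega_r$ be the oscillation over the $r$th run of the partial sums of $\delta_k\mathbf 1_{\{k\in G_\nu\}}$. From (6), Theorem 2.1(1) and the fourth-moment maximal inequality,

$$\sum_r\mathbb E_{\mathcal R}\,\omega_r^2\le\mathbf C/n,\qquad \omega_r\le n^{-1+o(1)}\sqrt p .$$

In particular, $p$ consecutive gaps in $G_\nu$ have total length between $5Mh$ and $\mathbf Cp/n$. Since $F([x-h,x+h])$ has length at most $2Mh$, it meets at most two runs. Each run is met for a set of $x\in[a,b]$ of measure at most $\mathbf Cp/n$. The integrated squared error is therefore at most

$$\mathbf Ch^{2\beta}+\mathbf Ch^{-2}\frac pn\sum_r\omega_r^2+\frac{n^{o(1)}}{(nh)^2}.$$

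The middle term has conditional mean at most $\mathbf C(\lambda^*/n)/(nh)$. We conclude by (10), since $\sup L$ is integrable.

*Lower bound.* Take $x_0=0$ and a nonzero smooth $g$ with compact support. Place a number of order $1/h$ of bumps $g_j=\epsilon h^{\beta+1}g((\cdot-x_j)/h)$, with disjoint supports in $(a,b)\setminus\{0\}$. For a binary vector $\vartheta$, put $F_\vartheta=\mathrm{id}+\sum_j\vartheta_jg_j$. If $\epsilon$ is small, then $1/F_\vartheta'\in\mathcal S$.

Switching $\vartheta_j$ from $0$ to $1$ composes $F_\vartheta$ with $\mathrm{id}+g_j$. By (16) and $\mathbb ED(g_j(Y))=0$, the Kullback divergence between these two laws is at most

$$\mathbb E\|g_j(Y)\|^2+\mathbb E\sum_{i\ge1}g_j'(Y_i)^2\le\mathbf Cn\int g_j'^2\le\mathbf C\epsilon^2 .$$

Here we used $\|g_j(Y)\|^2\le\mathbf C\int g_j'^2\,\Theta$, proved as in (11), and $\mathbb E\Theta(y)\le\mathbf Cn$.

Let $E'$ be the event that the observations extend beyond both ends of $I$ and that $\lambda_k\ge2\nu n$ whenever $[X_{(k-1)},X_{(k)})$ meets $I$. This event depends only on the data. By (10) and Lemma 3.3(1), w.h.p. $E_{3\nu}\subset E'\subset E_\nu$. Also $\mathbb P(E_{3\nu})$ does not depend on $\vartheta$, because $F_\vartheta(I)=I$.

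For small $\epsilon$, Pinsker's inequality now bounds $\int_{E'}dP_\vartheta\wedge dP_{\vartheta'}$ below for neighboring vertices. Their coefficients are at squared $L^2$ distance of order $\epsilon^2h^{2\beta+1}$. We may assume that the estimator takes values in $[1/M,M]$. Averaging over $\vartheta$ and summing over $j$, as in Assouad's lemma, gives a risk of order at least $h^{2\beta}$. $\square$

### 3.3. Simultaneous estimation of $H$ and of $\sigma(\cdot)$

We now write $\widehat F^{H'}$ for the estimator (2) computed with index $H'$.

**Theorem 3.4.**

1. *The laws of the ranks of $(b_H(i/n))_{i\le n}$ form a locally asymptotically normal family at every $H\in(0,1)$, with rate $\sqrt n$ and information $\mathcal I(H)$.*
2. *There is a function $\widehat H$ of the ranks such that, under* (H), *$\sqrt n(\widehat H-H)\Rightarrow\mathcal N(0,1/\mathcal I(H))$ stably, for every $H\in(0,1)$.*
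3. *Let $\bar H$ be $\widehat H$ rounded to $n^{-1/2}\mathbb Z$, and put $\check F=n^{\bar H-\widehat H}\widehat F^{\bar H}$. On $E$, uniformly in $x\in[a,b]$,*
$$\check F(x)-\check F(a)=n^{H-\widehat H}\,[F(x)-F(a)]+O_P(n^{-1/2}).$$

**Remark.** When $H$ is unknown, $F$ is thus estimated at rate $\sqrt n/\log n$, and the joint limit with $\widehat H$ is degenerate. Berzin and León observed this for a scalar parameter $\sigma$. Assertion 3 shows that only the overall scale is affected: ratios of increments of $F$ keep the rate $\sqrt n$.

**Proof.** (1) We show that the score $T_n$ of Theorem 2.2 differs from an $\mathcal R$-measurable variable by $o_P(1)$. This suffices. Indeed, the ranks do not depend on the scale, and their likelihood ratio is the conditional expectation of the uniformly integrable ratio in Theorem 2.2.

For an even, finitely supported sequence $c$, put

$$q(U,V)=n^{2H}\sum_{i,j}c_{i-j}\Delta^2U_i\,\Delta^2V_j,\qquad \psi(\omega)=4\sin^2(\omega/2)\,\hat c(\omega)f_H(\omega).$$

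Assume $\int\psi=0$, and let $Q_n=n^{-1/2}q(Y,Y)$. Then $\mathbb EQ_n\to0$ and $\mathbb VQ_n\to\frac1\pi\int\psi^2$. The covariance of $Q_n$ with the score is the derivative of its mean, which tends to $\frac1{2\pi}\int\psi\phi$. Since $T_n$ lies in the second chaos, $\mathbb ET_n^2\to\mathcal I(H)$. Hence

$$\mathbb E(T_n-Q_n)^2\to\frac1\pi\int(\psi-\phi/2)^2 .$$

The weight $\sin^2(\omega/2)f_H$ is bounded and almost everywhere positive, so this limit can be made arbitrarily small. It remains to prove $\mathbb V_{\mathcal R}\,q(Y,Y)=o_P(n)$. With $\widehat Y=\mathbb E_{\mathcal R}Y$, we have

$$q(Y,Y)=q(\widehat Y,\widehat Y)+2q(J\delta,\widehat Y)+q(J\delta,J\delta).$$

Covering the range of $Y$ by the windows of Lemma 3.3(1) gives

$$\#\{i:L(Y_i)\le3n^{-\gamma/2}\}\le n^{1-\gamma/2+o(1)}. \tag{17}$$

*The quadratic term.* By Lemma 3.2(1), $|q(U,V)|\le\mathbf C\|U\|\|V\|$. Together with (4) and $\Sigma\le A^{-1}$, this yields

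$$\mathbb V_{\mathcal R}\,q(J\delta,J\delta)\le\mathbf C\log n\;\operatorname{tr}(A\Sigma)=\mathbf C\log n\sum_k(1-\lambda_km_k).$$

Each summand is at most $1$, and is $O(n^{-\gamma/2})$ on $G$. By (10) and (17), the bound is $o(n)$.

*The linear term.* Write it as $\sum_i\zeta_i\,n^H\Delta^2(J\delta)_i$, where $\zeta_i$ is $\mathcal R$-measurable and $|\zeta_i|\le n^{o(1)}$. Call $i$ *low* if some gap lying between $Y_i,Y_{i+1},Y_{i+2}$ is outside $G$. By (10) and Lemma 3.3(1), the low indices are among those counted in (17). By $\Sigma\le A^{-1}$ and Lemma 3.2(1), their contribution has conditional variance at most $\mathbf C\sum_{\text{low}}\zeta_i^2=o(n)$.

The other indices contribute a sum $\sum_{k\in G}r_k\delta_k$. By (6), it is enough to show that $\sum_k(r_k/\lambda_k)^2=o(n)$. There are two cases.

If $\lambda_k<2n^{1-\gamma/2}$, we use that at most $n^{-H+o(1)}\lambda_k$ steps cross the $k$th gap, by Lemma 3.3(1). Thus $|r_k|\le n^{o(1)}\lambda_k$, and the number of such $k$ is bounded by (17).

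If $\lambda_k\ge2n^{1-\gamma/2}$, no low index involves the $k$th gap, so $r_k=\mathbb E_{\mathcal R}\,q(Je_k,Y)$. Expand the trigonometric polynomial

$$\hat c(\omega)|1-e^{i\omega}|^4=\sum_db_d|1-e^{id\omega}|^2.$$

The condition $\int\psi=0$ means that $\sum_db_dd^{2H}=0$. For $y$ in the gap, Lemma 3.3(2) then gives

$$q(Je_k,Y)=n^{2H}\sum_db_d\Theta_d(y)+O(n^{H+o(1)})=O(n^{1-\gamma}),$$

where the error comes from finitely many terms at the two ends of the sample. Hence $|r_k/\lambda_k|\le\mathbf Cn^{-\gamma/2}$. This proves assertion 1.

(2) We first construct a $\sqrt n$-consistent function of the ranks. Let $\pi_d$ be the average over $i$ of

$$\operatorname{sgn}(Y_{i+d}-Y_i)\operatorname{sgn}(Y_{i+2d}-Y_{i+d}).$$

It is unbiased and consistent for $\alpha(H)=\frac2\pi\arcsin(2^{2H-1}-1)$; compare [26]. Take $p$ with $(2p+2)(2-2H)>1$. Let $c_d(H)$, $1\le d\le p+1$, solve the Vandermonde system

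$$\sum_dc_d=1,\qquad \sum_dc_d\,d^{2j(1-H)}=0\quad(1\le j\le p).$$

Up to $O(1/n)$, $\sum_dc_d\pi_d$ is the average of a bounded even function $f$ of a block $\xi$ of unit fractional Gaussian noise.

The covariance of $f$ between two distant blocks is a smooth even function of their cross-covariance matrix. At distance $i$, that matrix has entries $\varrho(i)(1+O(1/i))$, where $\varrho(i)=O(i^{2H-2})$. Replacing all its entries by $\varrho(i)$ costs $O(\varrho(i)^2/i)$. After this replacement, Gaussian integration by parts shows that the Taylor coefficient of $\varrho(i)^k$ is

$$\frac1{k!}\Big(\partial_t^k\,\mathbb Ef(\xi+t\mathbf 1)\big|_{t=0}\Big)^2.$$

By self-similarity, $\mathbb Ef(\xi+t\mathbf 1)=\sum_dc_d\,\varphi(td^{1-H})$ for a smooth even function $\varphi$. So the coefficients of orders $1,\dots,2p+1$ vanish, and the covariances are summable. Thus

$$\sum_dc_d(H)\pi_d=\alpha(H)+O_P(n^{-1/2}).$$

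Put $H_0=\alpha^{-1}(\pi_1)$ and $p=\lceil1/(1-H_0)\rceil$. With probability tending to one, $p$ takes one of at most two admissible values. Take the root of $\sum_dc_d(H')\pi_d=\alpha(H')$ nearest to $H_0$. It is $\sqrt n$-consistent, since $\alpha'>0$ and $\sum_dc_d'=0$.

By assertion 1, Le Cam's one-step construction [20, Section 6.3] now gives a function $\widehat H$ of the ranks such that $\sqrt n(\widehat H-H)=T_n/\mathcal I(H)+o_P(1)$. The forms $Q_n$ have operator norm $O(n^{-1/2})$, so they converge stably to Gaussian variables independent of $b_H$ (see the proof of Lemma 3.4). The same therefore holds for $T_n$.

(3) Because of the rounding, it suffices to treat a deterministic sequence $H_n=H+O(n^{-1/2})$ in place of $\bar H$. Proposition 3.1 is locally uniform in the index. So, when the true index is $H_n$, the following hold for each $\kappa>0$:

- the partial sums of $\delta_k\mathbf 1_{\{\lambda_k\ge\kappa n\}}$ are uniformly $O_P(n^{-1/2})$;
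- the gaps with $\lambda_k\ge\kappa n$ have length uniformly $o_P(n^{-1/2})$;
- $\lambda_k/n$ is uniformly close to the normalized window count of Lemma 3.3(1) with $h=n^{-H}$.

These are statements about the sample vector alone. By Theorem 2.2, the law of $n^{H-H_n}Y$ under $H$ is contiguous to the law of $Y$ under $H_n$. They therefore hold for $n^{H-H_n}Y$, which has the observed ranks. On $E$, the increments of $\widehat F^{H_n}$ thus equal those of $n^{H-H_n}F$ up to $O_P(n^{-1/2})$. Multiplying by $n^{H_n-\widehat H}$ finishes the proof. $\square$

### 3.4. Tests of the hypothesis

Let $H$ be known. To test $\sigma=\sigma_0$ on $[a,b]$, put $F_0=\int dx/\sigma_0$ and

$$K_n=\sqrt{n/\hat v}\;\sup_{a\le x\le b}\big|(\widehat F-F_0)(x)-(\widehat F-F_0)(a)\big| .$$

**Corollary 3.1.** *In restriction to $E$, the following hold.*

1. *Under the hypothesis, $K_n\Rightarrow\sup_{[0,1]}|\widehat W|$.*
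2. *If $F-F_0$ is fixed and not constant on $[a,b]$, then $K_n\to\infty$ in probability.*
3. *If $F_0=F-n^{-1/2}g$ with $g$ continuous and $g(a)=0$, then*
$$K_n\Rightarrow v(b)^{-1/2}\sup_{a\le x\le b}|\widehat W(v(x))+g(x)|.$$

**Proof.** Apply Theorem 3.1 and Brownian scaling. $\square$

The null limit does not depend on $H$, $\sigma_0$ or $\mu$. Inverting the test gives a confidence band for $F-F(a)$.

## 4. Final remark

The method is one-dimensional, since it uses the monotone map $F$. It concerns intervals on which $L$ is positive and says nothing about the extremes of the path. For $H=1/2$ it covers Itô equations when $\sigma\in C^1$, but for irregular $\sigma$ it covers only the interpretation of (1) given in Section 2. Theorem 3.3 determines the minimax rate, and we have not determined the constant.

## Appendix

**Proof of Lemma 3.2.** (1) We have

$$\|V\|=\sup\Big\{\alpha\cdot V:\ \sum_i\alpha_i=0,\ \mathbb V(\alpha\cdot Y)\le1\Big\}.$$

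This gives the bound on $|V_i-V_j|$. It also gives the lower bound for $\|V\|^2$, because $n^H\Delta^2Y$ has a bounded spectral density.

For the upper bound, let $\omega_j=\pi j/n$ for $-n<j\le n$. Since $\hat\alpha$ is a trigonometric polynomial of degree at most $n$,$$|\hat\alpha(\omega_j)|^2\le\mathbf Cn\int_{-\pi}^\pi|\hat\alpha(\omega)|^2\big(1+n\operatorname{dist}(\omega,\omega_j)\big)^{-6}d\omega .$$

The spectral representation of $b_H$ then yields

$$\frac1n\sum_{j\ne0}|\hat\alpha(\omega_j)|^2|\omega_j|^{-1-2H}\le\mathbf Cn^{2H}\,\mathbb V(\alpha\cdot Y).$$

Extend $V$ to an even $2n$-periodic sequence. Apply Parseval's identity and Cauchy–Schwarz, together with

$$|\omega_j|^{1+2H}\le\mathbf C\sum_{d\le n}d^{-2-2H}|1-e^{id\omega_j}|^2 .$$

This proves the bound for the periodic sequence. Folding back onto $\{0,\dots,n\}$ does not increase distances, so the stated bound follows.

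(2) Let $\mathcal H$ be the Cameron–Martin space of $b_H+\xi$ on $[0,1]$, where $\xi$ is an independent standard normal variable. Its dual has squared norm

$$|\hat\alpha(0)|^2+c_H\int_{\mathbb R}|\hat\alpha(\omega)-\hat\alpha(0)|^2|\omega|^{-1-2H}d\omega$$

on distributions $\alpha$ supported in $[0,1]$. This is equivalent to the Sobolev form $c_H\int|\hat\alpha|^2(1+\omega^2)^{-H-1/2}d\omega$, and differs from it by a compact form.

The commutator of $(1-\partial^2)^{-H-1/2}$ with $\chi$ is one order lower than this operator. By Rellich's theorem and transposition, multiplication by $\chi$ is a bounded operator $M_\chi$ on $\mathcal H$, and $M_\chi-M_\chi^*$ is compact.

Minimal-norm interpolation identifies $\mathbb R^{n+1}$, with inner product $\langle U,V\rangle+U_0V_0$, with a subspace of $\mathcal H$. On this subspace, $V\mapsto\chi V$ is the compression of $M_\chi$. This gives the first claim. The interpolants of $V^n$ are bounded in $\mathcal H$, hence equicontinuous, and they tend to zero on the grid. So they tend weakly to zero, and compactness gives the second claim. $\square$

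**Proof of Lemma 3.3.** Laws of large numbers of this type at a fixed level are in [17, 25]. We need uniformity and a rate, which we obtain by conditioning at a lag, as in [22].

By local nondeterminism, $\sup L$ and some Hölder norm of $L$ have moments of all orders [12]. This gives the second claim of (1). Also $|b_H(t)-b_H(u)|\le n^{o(1)}(|t-u|+1/n)^H$. Comparing sums with time integrals, we get

$$\#\{i:|Y_i-y|\le r\}\le n^{1+o(1)}(r+n^{-H}). \tag{A.1}$$

The same comparison proves the first claim of (1) for $h\ge n^{-H+\gamma_1}$, for any small fixed $\gamma_1>0$.

A step of lag $d$ that crosses $y$ starts within $n^{o(1)}(d/n)^H$ of $y$. So there are at most $n^{1+o(1)}(d/n)^H$ such steps, and $\Theta_d\le n^{1+o(1)}(d/n)^{2H}$. With Lemma 3.2(1), this gives the first claim of (3). It also reduces the bound on $\Theta$ to the first claim of (2).

For the remaining parts of (1) and (2), multiply time by $n$ and space by $n^H$. Both concern sums of $f_i=f(Y_i-y,Y_{i+d}-Y_i)$, where

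$$f(z,\Delta)=\frac1{2r}\mathbf 1_{\{|z|\le r\}}\qquad\text{or}\qquad f(z,\Delta)=d^{-2H}\Delta\big(\mathbf 1_{\{z+\Delta>0\}}-\mathbf 1_{\{z>0\}}\big),$$

with $n^{-(1-H)/2}\le r\le n^{\gamma_1}$ and $d\le n^{\gamma_1}$. The sum with $r=n^{\gamma_1}$ has already been identified. It is enough to show that all these sums agree up to $n^{1-H-\gamma'}$ for some $\gamma'>0$.

Let $\ell=\lfloor n^{(1-H)/8}\rfloor$, and let $(\mathcal F_t)$ be the filtration of the Brownian motion in the Mandelbrot–Van Ness representation. The terms with $i<\ell$ are negligible. Given $\mathcal F_{i-\ell}$, the pair $(Y_i,\Delta)$ is Gaussian, with the following parameters:

- $Y_i$ has some mean $P_i$ and variance $\tau^2=c_H'\ell^{2H}$;
- $\Delta$ has mean $O(d\ell^{H-1}n^{o(1)})$ and variance $d^{2H}-O(d^2\ell^{2H-2})$;
- their covariance is $O(d^{2H}+d\ell^{2H-1})$.

For small $\gamma_1$, their correlation and the ratio $n^{\gamma_1}/\tau$ are polynomially small. Also $\int f\,dz$ equals $1$ or $\Delta^2/d^{2H}$. Conditioning further on $\Delta$, we obtain, for some $\gamma_2>0$,

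$$\mathbb E[f_i\mid\mathcal F_{i-\ell}]=p_\tau(y-P_i)+O(n^{-\gamma_2}/\tau),$$

where $p_\tau$ is the $\mathcal N(0,\tau^2)$ density. Both the conditional expectation and the density are negligible unless $|Y_{i-\ell}-y|\le n^\eta\tau$, where $\eta>0$ is arbitrarily small. By (A.1), the errors sum to at most $n^{1-H-\gamma_2+o(1)}$. The main term does not depend on $f$.

Within each residue class modulo $\ell+d$, the centered terms are martingale differences. After a Gaussian truncation of $\Delta$, they are bounded by $n^{(1-H)/2}$. Their conditional variances sum to at most $n^{3(1-H)/2+o(1)}$. By Freedman's inequality, their total is at most $n^{7(1-H)/8+o(1)}$.

To get uniformity in $y$ and $r$, use a grid of mesh $n^{-2}$. The same inequality shows that no cell contains more than $n^{o(1)}$ observations, since each has a bounded density given the preceding ones.

It remains to prove the second claim of (3). Return to the original scale and put $h=n^{-(1+H)/2}$. Let $g$ be the Lipschitz function with $g(0)=0$ and $g'=(2h)^{-1}\mathbf 1_{[y-h,y+h]}$. For $|t|\le h$, the change of variables $Y\mapsto Y+tg(Y)$ and the inequality $\log(1+x)\ge x-x^2$, valid for $|x|\le1/2$, give

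$$\mathbb E\exp\Big(-tD(g(Y))-t^2\|g(Y)\|^2-t^2\sum_{i\ge1}g'(Y_i)^2\Big)\le1 .$$

By (1) and the first claim of (3), the coefficient of $-t^2$ is at most $n^{(3+H)/2+o(1)}$. Taking $t=\pm n^{-(3+H)/4}$ gives $|D(g(Y))|\le n^{(3+H)/4+o(1)}$. So, by (1), $n^{-1}\langle g(Y),Y\rangle$ is polynomially close to $L(y)$.

Up to an additive constant, $g(Y)-\mathbf 1_{\{Y>y\}}$ is bounded by one and has at most $n^{1+o(1)}h$ nonzero entries. Each $\langle e_i,Y\rangle$ is Gaussian with variance $\|e_i\|^2\le\mathbf Cn^{2H}$. Hence

$$|\langle g(Y)-\mathbf 1_{\{Y>y\}},Y\rangle|\le n^{(1+H)/2+o(1)}.$$

This remains true when $g$ is centered at the grid point nearest to $y$, which gives uniformity. We finally choose $\gamma$ smaller than $\gamma_1/2$ and than all the exponents gained above. All the constants used are locally uniform in $H$. $\square$

**Proof of Lemma 3.4.** The vector $Y$ is standard Gaussian in the $n$-dimensional Euclidean space $\{V:V_0=0\}$ with inner product $\langle\cdot,\cdot\rangle$. For smooth $\chi$, let $M_n$ be multiplication by $\chi$ on this space. Its eigenvalues are the $\chi(i/n)$, and its norm is bounded.

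The operator $M_n-M_n^*$ is a compression of the compact operator $M_\chi-M_\chi^*$. Therefore

$$\|M_n\|_{HS}^2=\operatorname{tr}M_n^2+\tfrac12\|M_n-M_n^*\|_{HS}^2=n\int\chi^2+o(n).$$

It follows that $\|\chi Y\|^2/n\to\int\chi^2$. It also follows that $n^{-1/2}D(\chi Y)=n^{-1/2}(\langle M_nY,Y\rangle-\operatorname{tr}M_n)$ has limiting variance $2\int\chi^2$.

This quadratic form has operator norm $O(n^{-1/2})$, so it is asymptotically normal. Removing finitely many Gaussian directions changes it by $o(1)$ in $L^2$. Hence the convergence is stable, with a limit independent of $b_H$. By linearity, it is joint in $\chi$.

Now let $\tilde\theta_t=\sum_l\psi_l\chi_l(t)$ be a finite sum. Here the $\chi_l$ are smooth, and the $\psi_l$ are smooth functions, bounded with their derivatives, of finitely many values of $b_H$ at times that we round to the grid. Such processes are dense in $L^4([0,1]\times\Omega)$. We have $D(\tilde\theta Y)=\sum_l\psi_lD(\chi_lY)+O_P(1)$, so both conclusions hold for the pair $(\tilde\theta Y,\tilde\theta)$.

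For $U=V-\tilde\theta Y$, Gaussian integration by parts gives

$$\mathbb ED(U)^2=\mathbb E\|U\|^2+\mathbb E\operatorname{tr}\big((\nabla U)^2\big).$$

The Jacobian $\nabla U$ is diagonal apart from a bounded number of columns, whose entries are $O(1+|Y|_\infty)$. Thus $n^{-1}\mathbb E\operatorname{tr}((\nabla U)^2)\to\mathbb E\int(\theta-\tilde\theta)^2$.

For the other term, write $V_{i+d}-V_i=\theta^n_{i,d}(Y_{i+d}-Y_i)$. The coefficients $\theta^n_{i,d}$ are bounded, and for fixed $d$ we have $\theta^n_{\lfloor nt\rfloor,d}\to\theta_t$ almost everywhere. Apply Lemma 3.2(1) and Cauchy–Schwarz. After division by $n$, the term of lag $d$ is dominated by $\mathbf C_{\tilde\theta}\,d^{-2}$. Dominated convergence gives

$$\limsup_nn^{-1}\mathbb E\|U\|^2\le\mathbf C\|\theta-\tilde\theta\|_{L^4}^2 .$$

Letting $\tilde\theta\to\theta$ completes the proof. $\square$
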